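\documentclass[a4paper,12pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}

\title{The Complexity of Inspection Games\\ without Full Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An inspector spreads $m$ inspections over $n$ time periods against an inspectee who intends up to $k$ violations. He does not learn of the violations that he misses. Von Stengel (2016) showed that if penalties are proportional to rewards, then this game is solved by the simple recursion for the game with full information. Maschler asked in 1991 whether the solution with full information can also be used for other payoffs.

We show that it cannot be used efficiently. With arbitrary penalties, computing the value of von Stengel's game is \#P-hard. If rewards and penalties may also vary over time, then deciding whether the value is $1/2$ is EXP-complete. This holds for a fixed number $k$ of violations, and even if the exact equilibrium with full information is given. Hence, without any unproved assumption, solving the game takes time $2^{\Theta(n)}$, and the sequence form is optimal up to the constant in the exponent. For the same $k$, computing a given number of digits of the value is PSPACE-complete, whereas an additive error that is an inverse polynomial fraction of the payoff range can be achieved in polynomial time.

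\vskip2ex
\noindent\textit{MSC2020 subject classification:} 91A05, 91A15, 91A68, 68Q17
\end{abstract}

\section{Introduction}
\label{s-intro}

Sequential inspection games go back to Dresher \cite{Dr}, whose motivation was arms control. In each time period an inspector decides whether to spend one of a few inspections, and an inspectee decides whether to violate a treaty. The usual way to solve such a game is a recursion with one $2\times2$ game for each combination of remaining periods, inspections, and violations. This recursion presumes \emph{full information}: the inspector must know what the inspectee did in periods that were not inspected. An actual inspector does not know this.

Von Stengel \cite{vS16}, extending \cite{vS91}, proved that the presumption is harmless if the penalty for a caught violation is proportional to the reward for a successful one. He also proved that for other penalties the inspector's strategy in the recursion depends on information that he does not have. His paper ends with two questions. The first, posed to him by Maschler in 1991, is whether the equilibrium with full information can nevertheless be used to solve the game without full information. The second asks for solution methods for games that are as ``small'' as recursive games but allow for lack of information. The known general method is linear programming on the game tree \cite{KM,vS96}, which has exponential size.

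This paper shows that neither question has an efficient general solution. In the model of \cite{vS16} with arbitrary penalties, the value with full information can be computed to any number of digits in polynomial time, but without full information this is \#P-hard (Theorem~\ref{t-stat}). If the payoffs may depend on the time period, we determine the complexity exactly (Theorem~\ref{t-main}). The problem is complete for the class EXP of problems solvable in exponential time, so there is \emph{provably} no polynomial-time method. In the hard instances, the game with full information is trivial. Both results concern exact or very precise solutions. For a fixed number of violations this is unavoidable, because coarse approximation is then easy.

To our knowledge, no lower bounds were known for these inspection games. For one player with partial observation and a finite horizon, the problem is PSPACE-complete \cite{PT}, where the number of hidden states is part of the input. Classical EXP-hardness results for games of imperfect information use either plays of unbounded length \cite{Re} or a referee with exponentially many states \cite{FKS,FK}. In our games, all periods and states are listed explicitly, each player has two actions, there are no chance moves, and the only hidden information is a counter with a fixed number of values. They are a very special case of the one-sided partially observable stochastic games of \cite{HBKK}.

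The game and the two theorems are stated in \S\ref{s-model}, along with the upper bounds. There we view a mixed strategy of the inspectee as a population that moves through the values of his counter. In \S\ref{s-enforce}, we design payoffs under which the population reaches the payoff $1/2$ only if it obeys given linear constraints. Section~\ref{s-alt} shows that a fixed number of violations suffices to express long systems of linear inequalities with alternating quantifiers. This is used in \S\ref{s-proof} to prove the main theorem. Section~\ref{s-stat} treats payoffs that do not depend on time, with a separate argument that perturbs a game solved in \cite{vS16}. Open questions are listed in \S\ref{s-conclude}.

\section{Inspection game with arbitrary rewards and penalties}
\label{s-model}

The game has $n$ time periods, at most $m$ inspections, and at most $k$ violations. The inspectee is at \emph{level} $j$ if he has $j$ violations left, so he starts at level~$k$. In period $t$, the players choose simultaneously whether to inspect and, if $j\ge1$, whether to violate. A violation without inspection gives the inspectee the \emph{reward} $r_t(j)\ge0$, which he keeps, and takes him to level $j-1$. A violation with inspection costs him the \emph{penalty} $f_t(j)\ge0$ and ends the game. Legal action has payoff zero. The game is zero-sum.

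The inspectee observes all past inspections. The inspector observes nothing unless he catches a violation. We denote by $w$ the value of this game, as the payoff \emph{to the inspectee}. In the game \emph{with full information}, the inspector is also told the current level.

The payoffs are \emph{stationary} if they do not depend on~$t$. This is the model of \cite[Theorem~2]{vS16}, and \cite[Theorem~1]{vS16} solves it when $f(j)=b\cdot r(j)$ for a constant~$b$. As input to an algorithm, $n,m,k$ are written in unary and the payoffs are rational numbers in binary. To compute $w$ \emph{to $s$ digits} means to find it with error at most $2^{-s}$, where $s$ is given in unary. We write $2^{\poly}$ for a bound $2^{P}$ where $P$ is a suitable polynomial in the input length.

\begin{theorem}
\label{t-main}
There is an integer $k$ so that the following holds for inspection games with $k$ violations.
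\begin{itemize}
\item[(a)] It is EXP-complete to decide whether $w=1/2$. There is some $c>0$ so that no algorithm does this in time $2^{cn}$ times a polynomial in the input length. The same holds for deciding whether the inspectee has an optimal strategy that violates in the first period with probability~$1/4$.
\item[(b)] Computing $w$ to $s$ digits is PSPACE-hard, and is possible in polynomial space.
\end{itemize}
The lower bounds hold even if an exact equilibrium of the game with full information is part of the input.
\end{theorem}

\begin{theorem}
\label{t-stat}
For stationary positive rewards and penalties and $k=n-m$, computing $w$ to $s$ digits is \#P-hard under polynomial-time Turing reductions.
\end{theorem}

In contrast, all values in the recursion with full information can be computed to $s$ digits in polynomial time. There are $O(nmk)$ of them, and changing the entries of a $2\times2$ game by at most $\varepsilon$ changes its value by at most~$\varepsilon$.

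We use the following description of strategies throughout. A pure strategy of the inspector is a \emph{schedule} $z\in\{0,1\}^n$ with at most $m$ ones, which denote inspections. A \emph{history} $h$ is a prefix of a schedule. Think of the inspectee as a divisible population. After history $h$, the vector $\mu(h)$ gives the uncaught mass at the levels $1,\ldots,k$, and $\nu(h)$ is the part that violates next. Mass at level~0 is ignored. Then
\begin{equation}
\label{flow}
\begin{gathered}
0\le\nu(h)\le\mu(h),\\
\mu(h1)=\mu(h)-\nu(h),\qquad
\mu(h0)=\mu(h)-\nu(h)+\nu(h)^{\downarrow},
\end{gathered}
\end{equation}
where $\nu^\downarrow$ is $\nu$ shifted down by one level. A \emph{plan} is a solution of (\ref{flow}) for a given initial vector. Along a schedule $z$, we write $\mu_t,\nu_t$ for the vectors in period~$t$. The payoff of the plan against $z$ is
\begin{equation}
\label{pay}
\sum_t\bigl((1-z_t)\,r_t-z_t\,f_t\bigr)\cdot\nu_t\,.
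\end{equation}
Every strategy of the inspectee defines a plan with initial mass~1 at level $k$, where masses are probabilities. Conversely, a plan is realized by violating at level $j$ with probability $\nu_t(j)/\mu_t(j)$. By the minimax theorem, $w$ is the largest payoff that such a plan guarantees against all schedules. This is a linear program, a condensed version of the sequence form \cite{vS96}.

Let $W_{t,i}(\mu)$ be the payoff that the population $\mu$ can guarantee from period $t$ onwards with $i$ inspections left. This function is concave and positively homogeneous, $W_{n+1,i}=0$, and
\begin{equation}
\label{rec}
W_{t,i}(\mu)=\max_{0\le\nu\le\mu}\min\bigl\{
W_{t+1,i-1}(\mu-\nu)-f_t\cdot\nu,~
W_{t+1,i}(\mu-\nu+\nu^\downarrow)+r_t\cdot\nu\bigr\},
\end{equation}
where the first term is omitted if $i=0$. Recursions over beliefs of this kind are standard \cite{AM,HBKK}, and so are the following upper bounds.

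\begin{proposition}
\label{p-upper}
The value $w$ can be computed exactly in time $2^{O(n)}$ times a polynomial, and to $s$ digits in polynomial space. With $H=k\max r_t(j)+\max f_t(j)$ and $k$ fixed, it can be computed with error $\varepsilon H$ in time polynomial in $1/\varepsilon$ and the input length.
\end{proposition}

\begin{proof}
The linear program has $O(k2^n)$ variables and constraints, which gives the first claim. By the minimax theorem, $W_{t,i}$ is a minimum of linear functions whose coefficients, the best-response payoffs at each level, are in $[0,H]$. So it is $H$-Lipschitz in the $1$-norm. Restrict all masses in (\ref{rec}) to multiples of $1/G$ for an integer~$G$. Rounding down an optimal $\nu$ loses at most $3Hk/G$ per period, so the total error is at most $3nHk/G$. The restricted recursion can be evaluated depth-first in space polynomial in $\log G$ and the input length. It can also be tabulated, with at most $(G+1)^{2k}$ pairs $(\mu,\nu)$ for each $t$ and~$i$.
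\end{proof}

\section{Payoffs that enforce linear constraints}
\label{s-enforce}

A \emph{timetable} concerns plans for $T$ periods and the levels $1,\ldots,K$, with initial mass~1 at level $K$ and no limit on the number of inspections. For each period $t$ and level $j$ it specifies a rational \emph{weight} $a_t(j)>0$ and one of the \emph{instructions} ``stay'', ``free'', or ``move''. In addition, some periods are designated as \emph{equation periods}. A plan \emph{obeys} the timetable on $z\in\{0,1\}^T$ if, for all $t$ and~$j$,
\begin{equation}
\label{obey}
\begin{gathered}
\nu_t(j)=0\ \text{ for ``stay''},\qquad \nu_t(j)=\mu_t(j)\ \text{ for ``move''},\\
a_t\cdot\nu_t\le1,\ \text{ with equality in equation periods.}
\end{gathered}
\end{equation}
A schedule or history is \emph{regular} if it inspects only in equation periods. A \emph{$\tau$-solution} consists of vectors $\mu(h),\nu(h)$ for the regular histories that fulfill the initial condition, (\ref{flow}), and (\ref{obey}) along all regular schedules, with error at most $\tau$ in each equation and inequality.

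The next proposition turns a timetable into a game. The idea is that three quarters of the population wait for a single violation at the very end. This puts a constant price on each earlier inspection. The remaining quarter follows the timetable, and an inspection is worth more than its price exactly if $a_t\cdot\nu_t>1$.

\begin{proposition}
\label{p-enforce}
Given a timetable, one can construct in polynomial time a number $C$ and an inspection game with $k=K+1$, $n=O(T)$, and $w\le1/2$ so that:
\begin{itemize}
\item[(i)] If some plan obeys the timetable on all schedules, then $w=1/2$.
\item[(ii)] If $w\ge1/2-\gamma$ for some $\gamma\ge0$, then the timetable has a $C\gamma$-solution.
\item[(iii)] Some optimal strategy violates in the first period with probability $1/4$ if and only if $w=1/2$.
\item[(iv)] An exact equilibrium with full information can be found in polynomial time.
\end{itemize}
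\end{proposition}

\begin{proof}
Append to the timetable a last period, not an equation period, where all levels move with weight~1. This can always be obeyed. Let $T$ include that period, and define
\[
\delta=\frac{\min a_t(j)}{12k^2T}\,,\qquad p=\frac{\delta}{\max a_t(j)}\,.
\]
Let $p_t=p$ in equation periods and $p_t=0$ otherwise, and let $\pi=\sum_tp_t\le1/12$. For $t<T$, let $\beta_t(j)$ be $-\delta$, $0$, or $\delta$ for ``stay'', ``free'', or ``move'', and let $\beta_T(j)=jT\delta$. With $x^+=\max\{x,0\}$, let
\[
u_t(j)=\sum_{s=t}^T\beta_s(j)^+\quad(1\le j\le K),\qquad u_t(0)=0 .
\]
Then $u_t(j)\le kT\delta\le1/12$, and $u_t(j)-u_t(j-1)\ge\delta$ for $t\le T$.

The game has the periods $0,1,\ldots,T$, followed by $T+2$ \emph{final} periods, and $m=T+1$ inspections. For $1\le t\le T$ and $1\le j\le K$, let
\begin{equation}
\label{rf}
\begin{aligned}
r_t(j)&=p_t\,a_t(j)+u_{t+1}(j)-u_{t+1}(j-1)+\beta_t(j),\\
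f_t(j)&=(1-p_t)\,a_t(j)-u_{t+1}(j)-\beta_t(j).
\end{aligned}
\end{equation}
These numbers are nonnegative. Furthermore, $r_t(j)\le2kT\delta$, so any $K$ of these rewards sum to at most $1/6$. At level $k$, the reward is $r_0(k)=1-\pi-u_1(K)\ge5/6$ in period~0 and $(T+2)/3$ in each final period. All other rewards and penalties are zero.

Suppose $i$ inspections are used before the final periods, so that at least $1+i$ final periods are not inspected. Then each unit of mass still at level $k$ is worth $(1+i)/3$. The inspectee guarantees this by violating in a uniformly chosen final period. The inspector concedes no more by placing his remaining inspections uniformly, because the fraction of uninspected periods among those still to come is then a martingale. We replace the final periods by this payoff.

For convenience, let the initial mass be 4, so that the value is $4w$. Let $q$ be the mass that violates in period~0. If that period is inspected, the remaining game has value
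\begin{equation}
\label{caught}
\tfrac23(4-q)=2-\tfrac23(q-1).
\end{equation}
Namely, legal action up to period $T$ guarantees this. If there is no further inspection up to period $T$, then mass that leaves level $k$ earlier gets at most $1/6$ per unit rather than $2/3$.

Now suppose period~0 is not inspected, and let $z\in\{0,1\}^T$ have $|z|$ inspections. Let $e_t$ be the mass that violates at level $k$ in period~$t$. All vectors below refer to the levels $1,\ldots,K$. By (\ref{flow}) and (\ref{rf}), both for $z_t=0$ and for $z_t=1$, the payoff in period $t$ is
\[
u_t\cdot\mu_t-u_{t+1}\cdot\mu_{t+1}-(z_t-p_t)\,a_t\cdot\nu_t
-(\beta_t^+\cdot\mu_t-\beta_t\cdot\nu_t)+(1-z_t)\,u_{t+1}(K)\,e_t\,.
\]
Sum this over $t$, and add $q\,r_0(k)$ and the final payoff $(4-q-\sum_te_t)(1+|z|)/3$. The total is
\begin{equation}
\label{key}
U(z)=2+(q-1)\,\frac{2-3\pi-|z|}3+X_T-D,
\end{equation}
where
\begin{align*}
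X_t&=\sum_{s=1}^t(z_s-p_s)(1-a_s\cdot\nu_s),\\
D&=\sum_{t=1}^T\Bigl(\beta_t^+\cdot\mu_t-\beta_t\cdot\nu_t
+e_t\Bigl(\frac{1+|z|}3-(1-z_t)\,u_{t+1}(K)\Bigr)\Bigr).
\end{align*}
Call mass \emph{disobedient} if it acts against an instruction or is counted in some~$e_t$. Then $D$ is at least $\delta$ times the total disobedient mass, and $D=0$ if there is none.

Let the $z_t$ be independent with expectation~$p_t$. Because $\nu_t$ depends only on earlier periods, $X_t$ is a martingale with mean zero. Hence
\begin{equation}
\label{mean}
\E\, U=2+(q-1)\,\frac{2-4\pi}3-\E D .
\end{equation}
By (\ref{caught}) for $q\ge1$ and (\ref{mean}) for $q\le1$, we have $4w\le2$. In case (i), take $q=1$, all $e_t=0$, and the given plan. Then $D=0$ and $X_T\ge0$ for all $z$, so $4w=2$.

For (ii), consider a plan that guarantees $2-4\gamma$. By (\ref{caught}) and (\ref{mean}), $-8\gamma\le q-1\le6\gamma$ and $\E D\le8\gamma$. Every regular schedule has probability at least $p^T$, so its disobedient mass is at most $8\gamma p^{-T}/\delta\le8\gamma p^{-T-1}$.

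Let $\gamma'=4(T+3)\gamma$. By (\ref{key}), $X_T\ge-\gamma'$ for every $z$, regular or not. Taking the expectation over the later periods shows that $X_t\ge-\gamma'$ after every history. Because $\E X_t=0$, we get $X_t\le\gamma'p^{-T}$ after every regular history. Extend a regular history of length $t-1$ by $z_t=1$ and by $z_t=0$. In both cases $X_t-X_{t-1}\ge-2\gamma'p^{-T}$, that is,
\[
(1-p_t)(a_t\cdot\nu_t-1)\le2\gamma'p^{-T},\qquad
p_t\,(1-a_t\cdot\nu_t)\le2\gamma'p^{-T}.
\]
This proves (ii) with $C=8(T+3)p^{-T-1}$.

For (iii), if $w=1/2$, then we have just shown $q=1$. Suppose $w<1/2$. Let $V(q)$ be the best payoff that can be guaranteed if period~0 is not inspected. By (\ref{caught}), $V(1)<2$. Furthermore, $V$ is concave and $V(4)\ge4r_0(k)>2$. So any $q$ slightly above~1 is strictly better than $q=1$.

For (iv), an informed inspector who sees a level below $k$ inspects in every period up to~$T$. The inspectee then acts legally, and the remaining value is zero. At level $k$ in periods $1,\ldots,T$, legal action and no inspection are therefore optimal. In the final periods both players randomize uniformly as above. What remains is the $2\times2$ game of period~0, where legal action and violation give $2/3$ and $0$ if inspected, and $1/3$ and $r_0(k)$ otherwise.
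\end{proof}

\section{Alternating systems with a fixed number of violations}
\label{s-alt}

An \emph{alternating system} has variables $x_1,\ldots,x_N$ that are chosen in this order. A variable is \emph{existential}, with a value in $[0,1]$, or \emph{universal}, with a value in $\{0,1\}$. The system has \emph{width} $B$ if for each $i$ it has at most one rational linear inequality, which involves only $x_{i-B+1},\ldots,x_i$. It is \emph{true} if the existential variables can be chosen as functions of the preceding universal variables so that all inequalities always hold. It is \emph{true up to $\tau$} if this is possible with error at most $\tau$ in each inequality, including the bounds $0\le x_i\le1$. Apart from the width, these are the quantified linear programs of Subramani \cite{Su}.

\begin{proposition}
\label{p-alt}
Given an alternating system with $N$ variables and width $B$, one can construct in polynomial time a timetable with $K=8B$ and $T=O(N)$, and a number $C'$, with the following properties. If the system is true, then some plan obeys the timetable on all schedules. If the timetable has a $\tau$-solution with $\tau<1/C'$, then the system is true up to $C'\tau$.
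\end{proposition}

\begin{proof}
Let $Z$ be $N+1$ plus the number of universal variables. We use initial mass $Z$ rather than~1, which is corrected at the end by multiplying all weights by~$Z$. Call the mass at level $K$ the \emph{stock}. The other mass travels down in \emph{packets}, possibly empty, each at one level. Between the following operations, the packets are at least two levels apart. Unless stated otherwise, instructions are ``stay'', periods are not equation periods, and weights are $1/Z$, which imposes no constraint.

\begin{itemize}
\item A \emph{shift} is one period where all levels below $K$ move.
\item A \emph{release} consists of two shifts and one period where the stock is free. It creates a packet of any size at level $K-1$.
\item A \emph{test} has two periods. In the first, some selected packets move, with given positive weights. In the second, the other packets move. No packets merge, and the test requires that the weighted sum of the selected packets is at most~1.
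\item A \emph{toss} consists of four shifts and three further periods. The first of these is an equation period where the stock is free, with weight~1. The second is an equation period where the stock is free and level $K-1$ moves, both with weight~1. In the third, level $K-2$ moves.
\end{itemize}

Let $\xi=1$ if the first equation period of a toss is inspected, and $\xi=0$ otherwise. In that period one unit leaves the stock, of which $1-\xi$ survives. The second equation therefore forces exactly $\xi$ units to leave the stock. If there is no other inspection, the toss creates packets of sizes $1-\xi$ and $\xi$ at the levels $K-3$ and $K-1$. It uses $1+\xi$ units of stock.

The timetable has one \emph{round} for each variable $x_i$, which creates two packets called $x_i$ and~$\bar x_i$.
\begin{itemize}
\item If $x_i$ is existential, release $x_i$ and $\bar x_i$, and test $x_i+\bar x_i\le1$.
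\item If $x_i$ is universal, create $\bar x_i=1-\xi$ and $x_i=\xi$ with a toss. Then release an auxiliary packet $y$, and test $x_i+y\le1$.
\end{itemize}
The round ends with a test of the $i$th inequality, rewritten as follows. Replace $-x_j$ by $\bar x_j-1$ in each term with a negative coefficient, and move constants to the right. Add a multiple of the equation $x_i+\bar x_i=1$ to make the right-hand side positive, and divide by that side. The result has nonnegative coefficients, and is equivalent to the original inequality if $x_j+\bar x_j=1$ for all~$j$.

A packet is at level $K-7$ or higher at the end of its own round, and descends at most eight levels in each later round. So it has not reached level~0 as long as it is needed. After round $N$ there is one more period, where the stock moves with weight~1.

Suppose the system is true. On any schedule, take the bits $\xi$ of the tosses as the universal variables. Release the corresponding values $x_i$ and $1-x_i$ for existential variables, and $y=1-\xi$. Existential rounds then use one unit of stock and universal rounds use two, so one unit remains for the last period. The two equations of each toss hold on every schedule. Inspections other than those that define the bits only replace some packets by empty ones. Because the weights are positive, all tests are passed.

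Conversely, consider a $0$-solution. Given values for the universal variables, consider the regular schedule that has these as its bits $\xi$ and no other inspection. By the tests, an existential round uses at most one unit of stock, and a universal round at most $1+\xi+(1-\xi)=2$. At most one unit may remain. These bounds sum to $Z$, so all of them are tight. Hence $x_i+\bar x_i=1$ for all $i$, and all inequalities of the system hold. Each $x_i$ depends only on earlier bits, so the system is true.

This argument used only the conditions along one schedule, which form a linear system of polynomial size. By Farkas' lemma, either each of its conclusions, or else the contradiction $0\le-1$, follows from a nonnegative combination of these conditions. The multipliers can be chosen with sum at most some $C'=2^{\poly}$ \cite[Chapters 7 and 10]{Sch}. Applied to a $\tau$-solution with $\tau<1/C'$, the second case is impossible, and the first gives error at most $C'\tau$.
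\end{proof}

\section{Proof of the main theorem}
\label{s-proof}

It remains to encode hard problems by alternating systems of constant width. We use some familiar devices: the representation of stacks by real numbers as in \cite{SS}, linear programming duality, and the halving of a path with a universal quantifier as in \cite{SM}.

Two observations simplify the description. First, variables may range over any bounded interval, by rescaling. A condition ``$e=0$ if $\xi=0$'' for an affine expression $e$ and a universal variable $\xi$ can then be written as $|e|\le M\xi$ with large $M$, and similarly for $\xi=1$. Second, it suffices that the variables come in groups of bounded size, each with a bounded number of inequalities that involve only this group and the preceding one. Inserting unused variables then gives constant width.

\begin{lemma}
\label{l-exp}
Fix a deterministic Turing machine that runs in time $2^{O(\ell)}$ on inputs of length~$\ell$. From an input one can construct in polynomial time an alternating system of constant width with $O(\ell)$ variables that is true if and only if the machine accepts.
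\end{lemma}

\begin{proof}
We can assume that the machine has one tape with symbols 0 and~1, where 0 is the blank, and that it keeps its state after halting. Represent the state by indicator bits and the two halves of the tape as stacks. A stack $\sigma_1\sigma_2\ldots$ is the number $x=\sum_i2\sigma_i3^{-i}\in[0,1]$. Its top symbol is $\sigma_1=(3x-1)^+-(3x-2)^+$. Popping gives $3x-2\sigma_1$, and pushing $\sigma$ gives $(x+2\sigma)/3$.

A step of the machine has finitely many cases, according to the state and the two top symbols. The indicator $\chi$ of a case is a conjunction of three bits, of the form $(\chi_1+\chi_2+\chi_3-2)^+$. In each case, the new value of a stack is an affine function $A(x)$ of the old value, with $A\le3$ on $[0,1]$. So the new value is the sum over all cases of $(A(x)+3\chi-3)^+$. The new state bits are sums of case indicators.

The computation is therefore a sequence of numbers $y_1,\ldots,y_I\in[0,2]$ with
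\begin{equation}
\label{lines}
y_i=L_i^+,\qquad L_i=b_i+\sum_{j<i}\alpha_{ij}\,y_j\,.
\end{equation}
They come in \emph{blocks} of constant size, numbered $0,\ldots,2^J+1$, where $J=O(\ell)$ and $2^J$ bounds the running time. Block~0 has all $\alpha_{ij}=0$ and holds the initial configuration as constants $b_i\in[0,1]$. Every later block performs one step. It depends only on itself and the preceding block, always with the same coefficients.

We replace (\ref{lines}) by linear conditions. Fix a rational $\varepsilon\in(0,1/2]$ with $4\varepsilon\sum_j|\alpha_{ji}|\le1$ for all~$i$. For variables $y_i,\eta_i\in[0,2]$ and $g_i$, let $c_i=1+\sum_{j>i}\varepsilon^{j-i}\alpha_{ji}\,\eta_j$, which is in $[1/2,3/2]$, and require
\begin{equation}
\label{pd}
y_i\ge L_i\,,\qquad \eta_i\le c_i\,,\qquad
g_i=y_i-b_i\eta_i+\varepsilon g_{i+1}\,,\qquad g_1=g_{I+1}=0 .
\end{equation}
The $g_i$ are then bounded by a constant. Exchanging the order of summation shows that
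\[
\varepsilon g_1=\sum_i\varepsilon^i(y_i-b_i\eta_i)
=\sum_i\varepsilon^i\bigl(\eta_i(y_i-L_i)+(c_i-\eta_i)\,y_i\bigr).
\]
If (\ref{pd}) holds, then all products on the right are nonnegative and hence zero. Because $c_i>0$, this implies $y_i=L_i$ or $y_i=0$, and thus (\ref{lines}). Conversely, given (\ref{lines}), define for decreasing $i$ the number $\eta_i$ as $c_i$ if $L_i>0$ and as 0 otherwise. Then $g_1=0$, and (\ref{pd}) holds.

Let $Y_s$ be the vector of all $y_i,\eta_i,g_i$ in block~$s$. The conditions (\ref{pd}), together with acceptance in the last block, have the form
\[
(Y_0,Y_1)\in P_{\rm first},\qquad
(Y_s,Y_{s+1})\in P\quad(1\le s\le2^J),\qquad
Y_{2^J+1}\in P_{\rm last},
\]
for three polytopes with a constant number of inequalities. Here $P$ contains the conditions on the $y_i$ in block $s+1$ and on the $\eta_i$ and $g_i$ in block $s$, and does not depend on~$s$.

The alternating system starts with existential vectors $Y_0,A_0,A'_0$ so that $(Y_0,A_0)\in P_{\rm first}$ and $A'_0\in P_{\rm last}$. For $i=1,\ldots,J$, it continues with an existential vector $M_i$, a universal bit $\xi_i$, and existential vectors
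\begin{equation}
\label{halve}
(A_i,A'_i)=\begin{cases}(A_{i-1},M_i)&\text{if }\xi_i=0,\\ (M_i,A'_{i-1})&\text{if }\xi_i=1.\end{cases}
\end{equation}
Finally, $(A_J,A'_J)\in P$. By backward induction, the part of the system after $(A_i,A'_i)$ is true if and only if $A'_i$ can be reached from $A_i$ by $2^{J-i}$ steps in~$P$. For $i=0$ this is the claim.
\end{proof}

Lorenz, Martin, and Wolf \cite{LMW} place quantified linear programs in PSPACE on the basis of a polynomial bound on the bit length of solutions. Such a bound does not hold in general: with $P=\{(y,y/2):0\le y\le1\}$ and $A_0=1$, the conditions (\ref{halve}) force $A'_0=2^{-2^J}$.

\begin{lemma}
\label{l-pspace}
From a quantified Boolean formula one can construct in polynomial time an alternating system of constant width and some $\tau>0$ as follows. If the formula is false, the system is true. If the formula is true, the system is not true up to~$\tau$.
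\end{lemma}

\begin{proof}
We can assume that the formula is in prenex conjunctive form with three literals per clause. A clause holds if and only if its literals and two new bits, quantified existentially at the end, can sum to~3. Taking these equations as decimal digits gives a single equation $\sum_{i=1}^\ell\omega_i\xi_i=\theta$ with integer coefficients, where each bit $\xi_i$ is quantified.

In the alternating system, all $\xi_i$ are universal. Before $\xi_i$ there are existential variables $v_i^0,v_i^1\in[0,1]$. After it there are existential variables $v_i\in[0,1]$ and $S_i,Q_i$, the latter in sufficiently large intervals. We require $v_0=0$, $S_0=-\theta$, $Q_0=\theta^2$, and
\[
(v_i,S_i,Q_i)=\begin{cases}
(v_i^0,~S_{i-1},~Q_{i-1})&\text{if }\xi_i=0,\\
(v_i^1,~S_{i-1}+\omega_i,~Q_{i-1}+2\omega_iS_{i-1}+\omega_i^2)&\text{if }\xi_i=1,\end{cases}
\]
so that $Q_\ell=(\sum_i\omega_i\xi_i-\theta)^2$. If the formula quantifies $\xi_i$ existentially, we require $v_{i-1}\ge v_i^0$ and $v_{i-1}\ge v_i^1$. Otherwise we require $v_{i-1}\ge v_i^0+v_i^1-1$. Finally, $v_\ell\ge1-Q_\ell$.

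If the formula is false, all conditions hold when $v_i$ is its truth value after fixing $\xi_1,\ldots,\xi_i$. Conversely, suppose the system is true up to~$\tau$. Then $Q_\ell$ has error at most $2^{\poly}\tau$. By backward induction, $v_i\ge1-2^{\poly}\tau$ whenever the formula is true after fixing $\xi_1,\ldots,\xi_i$, because each step at most doubles the error and adds $2^{\poly}\tau$. For a true formula and a suitable $\tau=2^{-\poly}$, this contradicts $v_0\le\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
The upper bounds follow from Proposition~\ref{p-upper}. For the question about the first period, solve the linear program again with that probability fixed.

Consider the problem whether a given deterministic machine accepts a given word within a number of steps that is given in binary. It is EXP-complete and can be decided in time $2^{O(\ell)}$ for input length~$\ell$. Every problem decidable in time $2^\ell$ reduces to it with a linear increase in length. By the time hierarchy theorem \cite{HS}, it therefore cannot be decided in time $O(2^{c'\ell})$ for some $c'>0$.

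Apply Lemma~\ref{l-exp} to a machine for this problem. Let $B$ bound the widths in Lemmas \ref{l-exp} and~\ref{l-pspace}, and let $k=8B+1$. Propositions \ref{p-alt} and~\ref{p-enforce}, with $\tau=\gamma=0$, give a game with $k$ violations and $n=O(\ell)$ periods where $w=1/2$ if and only if the machine accepts. With Proposition~\ref{p-enforce}(iii), this shows~(a).

Starting instead from Lemma~\ref{l-pspace}, we get $w=1/2$ for a false formula and $w<1/2-2^{-\poly}$ for a true formula. Deciding such formulas is PSPACE-complete \cite{SM}, which shows~(b). By Proposition~\ref{p-enforce}(iv), both reductions can also supply the equilibrium with full information.
\end{proof}

\section{Stationary payoffs}
\label{s-stat}

With stationary payoffs we cannot prescribe when the inspectee moves. Instead we start from a game without penalties. There the inspector randomizes uniformly \cite{vS16}, and the inspectee has many optimal plans. Small penalties make him choose the cheapest of them, and we show that this amounts to sorting exponentially many schedules by cost.

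Let $k=d\ge2$ and $n=d+m$. For $R>0$, a small $\varepsilon>0$, and integers $\varphi_j\ge0$ with $\varphi_1=\varphi_2=0$, let
\begin{equation}
\label{statgame}
r(1)=R,\qquad r(2)=1,\qquad r(j)=0\quad(j>2),\qquad f(j)=\varepsilon\varphi_j\,.
\end{equation}
Replacing the zero payoffs by $\gamma>0$ changes $w$ by at most $(k+1)\gamma$. So it suffices to prove Theorem~\ref{t-stat} for these games.

A history has \emph{state} $(e,i)$ if $i$ inspections and $e+i$ periods remain. For $e=0$ the remaining value is zero, so only schedules with exactly $m$ inspections matter. The number of ways to complete such a schedule from the state $(e,i)$ is
\[
C(e,i)=\binom{e+i}{i},\qquad\text{and we let }C(e,-1)=0 .
\]
In this state, all mass is at level $e$ or higher. We call the mass $\alpha$ at level $e$ \emph{early} and the mass $x$ at level $e+1$ \emph{late}. Mass at higher levels can no longer earn a reward, so we can assume it acts legally.

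Call a state \emph{terminal} if $i=0$ or $e=1$. If $i=0$, the total reward is $(R+1)\alpha+x$. If $e=1$, the early mass has already earned $\alpha$. The remaining game has no penalties and one uninspected period out of $i+1$, so its value is $(R\alpha+x)/(i+1)$. In both cases we can stop the game with total reward
\begin{equation}
\label{G}
G=\frac{(i+1+R)\,\alpha+x}{C(e,i)}\,.
\end{equation}
We use (\ref{G}) to define $G$ at all states. In a nonterminal state, let early mass $\alpha_0$ and late mass $y$ violate, and let $\alpha_1=\alpha-\alpha_0$. Without inspection, the new early and late masses are $\alpha_0$ and $x_0=y+\alpha_1$. With inspection, they are $\alpha_1$ and $x_1=x-y$. The numerator of (\ref{G}) is therefore the sum of the numerators at the two successors. Hence, for every plan, $G$ is a martingale if the schedule is uniformly random. For initial mass~1, its mean is $w_0=(m+1+R)/C(d,m)$.

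Call a plan \emph{balanced} if $G=1$ after every history. The late mass $x\in[0,C(e,i)]$ then determines the early mass. With $C_0=C(e-1,i)$ and $C_1=C(e,i-1)$, one step of a balanced plan is a choice of $x_1$ so that
\begin{equation}
\label{step}
\begin{gathered}
0\le x_1\le\min\{x,C_1\},\qquad y=x-x_1,\\
x_0=y+\frac{C_1-x_1}{i+R}\le C_0,\qquad \alpha_0=\frac{C_0-x_0}{i+1+R}\,.
\end{gathered}
\end{equation}
The \emph{greedy} choice $x_1=\min\{x,C_1\}$ is always feasible, because $C_1/C_0=i/e$. Define the least cost $L$ of a balanced plan by $L=0$ in terminal states and
\begin{equation}
\label{L}
L(e,i,x)=\min\bigl\{C_1(\varphi_e\alpha_0+\varphi_{e+1}y)+L(e-1,i,x_0)+L(e,i-1,x_1)\bigr\}
\end{equation}
subject to (\ref{step}).

\begin{lemma}
\label{l-first}
One can compute $L(d,m,0)$ to $s$ digits in polynomial time from polynomially many digits of the value $w$ of the game $(\ref{statgame})$, for a suitable $\varepsilon=2^{-\poly}$.
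\end{lemma}

\begin{proof}
We consider plans with initial mass~1 and functions on the terminal histories, with expectations for the uniform schedule. Let $C=C(d,m)$, $F=1+\max_j\varphi_j$, and $\rho=w_0/(3n)$. The payoff of a plan is $G-\varepsilon P$, where $\varepsilon P$ is the penalty paid and $0\le P\le F$. The least value of $\E P$ among plans with $G\equiv w_0$ is $\Lambda=w_0L(d,m,0)/C$. It suffices to show that, if $\varepsilon FC\le\rho$,
\begin{equation}
\label{expand}
|w-(w_0-\varepsilon\Lambda)|\le\varepsilon^2F^2C/\rho .
\end{equation}

First, any function with mean $w_0$ and values in $[w_0-\rho,w_0+\rho]$ is the function $G$ of some plan. We construct the plan so that $G$ equals the conditional expectation of that function after each history. Suppose this holds at $h$, with nonterminal state $(e,i)$. If all early and late mass violates, then $G(h1)=0$. If none does, then
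\[
G(h1)\ge\frac{i+R}{i+1+R}\cdot\frac{e+i}{i}\,G(h)\ge\frac{i+2}{i+1}\,G(h)
\ge\Bigl(1+\frac1n\Bigr)(w_0-\rho)\ge w_0+\rho .
\]
So some intermediate choice gives the desired $G(h1)$, and then $G(h0)$ is correct by the martingale property.

Now take any plan, some $\theta\in(0,1]$, and a function $\Delta$ with mean zero and $|\Delta|\le\theta\rho$. Mix the plan, with weight $1-\theta$, with one whose reward is $w_0+\Delta/\theta$. The new plan has
\begin{equation}
\label{mix}
G'=w_0+(1-\theta)(G-w_0)+\Delta,\qquad |P'-P|\le\theta F .
\end{equation}
Let $\theta=\varepsilon FC/\rho$. Apply (\ref{mix}) to a plan that attains $\Lambda$, with $\Delta=\varepsilon(P-\Lambda)$. This shows $w\ge w_0-\varepsilon\Lambda-\varepsilon\theta F$.

Conversely, an optimal plan has $G\ge w\ge w_0-\varepsilon F$. Because $\E G=w_0$ and each terminal history has probability at least $1/C$, we have $|G-w_0|\le\varepsilon FC=\theta\rho$. With $\Delta=-(1-\theta)(G-w_0)$ in (\ref{mix}) we get $G'\equiv w_0$, so $\Lambda\le\E P+\theta F$. Hence $w\le w_0-\varepsilon\E P\le w_0-\varepsilon\Lambda+\varepsilon\theta F$, which proves (\ref{expand}).
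\end{proof}

A schedule $z$ that starts in the state $(d,\bar m)$ corresponds to a sequence $\bar m\ge i_d\ge\cdots\ge i_1\ge0$, where $i_e$ is the number of inspections left when the first component of the state drops from $e$ to $e-1$. Define its \emph{cost} as
\[
S(z)=\sum_{e=2}^d\varphi_{e+1}\,C(e,i_e-1).
\]
Let $Q(x)$ be the sum of the $x$ smallest of these $C(d,\bar m)$ costs, counted with multiplicity.

\begin{lemma}
\label{l-sort}
Let $\bar m\le m$ and $d+m\le N\le R$. Suppose that the coefficients $C_1\varphi_e$ and $C_1\varphi_{e+1}$ in $(\ref{L})$ are at most $\kappa$ for all $e\le d$ and $i\le m$, and let $\lambda=6N\kappa$. Then $L(e,i,x)$ is $\lambda$-Lipschitz in $x$ for these $e$ and $i$, and for integers $x$,
\[
|L(d,\bar m,x)-Q(x)|\le3\lambda\,C(d,\bar m)^2/R .
\]
\end{lemma}

\begin{proof}
Given a solution of (\ref{step}), change $x$ continuously by an amount of absolute value~$\Delta$. Keep $x_1$ fixed until this is blocked by $y=0$ or by $x_0=C_0$. From then on, keep that equation and change~$x_1$. The solution stays feasible. Each of $y$ and $\alpha_0$ changes by at most $\Delta$, and the absolute changes of $x_0$ and $x_1$ sum to at most $(1+1/R)\Delta$. So one step of (\ref{L}) turns a Lipschitz constant $\lambda'$ into at most $(1+1/R)\lambda'+2\kappa$. After at most $N\le R$ steps, this is at most $6N\kappa$.

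Consider (\ref{step}) and (\ref{L}) in the limit $R=\infty$, where $x_0=y$ and $\alpha_0=0$. This recursion distributes the mass $x$ at least cost over the schedules, with at most one unit for each. So its value is $Q(x)$.

Let $\Delta=C(d,\bar m)/R$. A choice of $x_1$ that is feasible for finite $R$ is feasible in the limit. A choice that is feasible in the limit becomes feasible for finite $R$ when replaced by $\min\{x_1+\Delta,x,C_1\}$. In both directions, each of $x_0,x_1,y,\alpha_0$ changes by at most~$\Delta$. By the Lipschitz property, each nonterminal history therefore adds at most $(2\lambda+2\kappa)\Delta\le3\lambda\Delta$ to the difference between the two recursions. There are fewer than $C(d,\bar m)$ such histories.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-stat}]
We reduce from the \#P-complete problem of counting the solutions $\xi\in\{0,1\}^\ell$ of $\sum_{s=1}^\ell\omega_s\xi_s=\theta$ for given positive integers $\omega_s$ and~$\theta$. We first show that this number is determined by $Q$, and then how to evaluate~$Q$.

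Let $\bar m=2\ell$ and $D=3\ell+2$. The number $d>D$ will be chosen later. Write $c_e(i)=C(e,i-1)$, which is strictly increasing in $i\ge0$. For $1\le s\le\ell$, let
\[
u_s=c_{3s}(2s-1)-c_{3s}(2s-2),\qquad u'_s=c_{3s+1}(2s)-c_{3s+1}(2s-1).
\]
Consider the following equations for a schedule that starts in $(d,\bar m)$:
\begin{align}
c_{3s+2}(i_{3s+2})&=c_{3s+2}(2s)\qquad(0\le s\le\ell),\label{pin}\\
u'_s\,c_{3s}(i_{3s})+u_s\,c_{3s+1}(i_{3s+1})&=u'_s\,c_{3s}(2s-2)+u_s\,c_{3s+1}(2s)\quad(1\le s\le\ell),\label{tie}\\
\sum_{s=1}^\ell\omega_s\,\frac{c_{3s}(i_{3s})-c_{3s}(2s-2)}{u_s}&=\theta .\label{sum}
\end{align}
By (\ref{pin}), $i_1=i_2=0$, $i_e=\bar m$ for $e\ge D$, and $2s-2\le i_{3s}\le i_{3s+1}\le2s$. Of these six pairs $(i_{3s},i_{3s+1})$, the two pairs $(2s-2,2s)$ and $(2s-1,2s-1)$ fulfill (\ref{tie}). The other four are componentwise smaller or larger than the first, so they do not. For the two solutions, the fraction in (\ref{sum}) is 0 and~1, respectively. So the schedules that fulfill all equations correspond one-to-one to the solutions~$\xi$.

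After clearing denominators, each equation says that a combination of the $c_e(i_e)$ with nonnegative integer coefficients equals a nonnegative integer. Take these equations as digits, in a base larger than all possible values of their two sides. This gives a single equation $S(z)=\Theta$ and defines $\varphi_3,\ldots,\varphi_{D+1}$. These numbers have polynomial length and do not depend on~$d$. Let $\varphi_j=0$ for $D+1<j\le d+1$. The $x$th smallest cost is the integer $Q(x)-Q(x-1)$. If we can compute it for any given $x$, then binary search gives the number of schedules with $S(z)=\Theta$.

By Lemma~\ref{l-sort}, we need $L(d,\bar m,x)$. However, Lemma~\ref{l-first} only provides $L$ for late mass zero. We therefore let the late mass arise in a larger game. Let $m=d$ and $N=2d+2$. In Lemma~\ref{l-sort} we can take $\kappa=N^{D+1}\max_{j\le D+1}\varphi_j$. Let $\varphi_{d+2}=3\lambda$ and $C^*=C(d+1,\bar m)\le N^{\bar m}$. Given an integer $x$ with $0\le x\le C(d,\bar m)$, define $M$ and $R$ by
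\begin{equation}
\label{MR}
M=C(d+1,\bar m-1)+x=\frac{C(d+2,m-1)}{m+R}\,.
\end{equation}
Then $1\le M\le C^*$ and $R\ge2^{d-1}/C^*-m$. The logarithms of $\lambda$ and $C^*$ are at most $\log N$ times a polynomial in the input length. So we can choose $d$ polynomially bounded and so large that, for all~$x$,
\begin{equation}
\label{Rbig}
R\ge100\,N\lambda\,(C^*)^2 .
\end{equation}

In the state $(d+2,m)$ with late mass zero, (\ref{step}) forces $x_1=y=0$, and $x_0=M$ by (\ref{MR}). Hence
\begin{equation}
\label{root}
L(d+2,m,0)=3\lambda\,C(d+2,m-1)\,\alpha_0+L(d+1,m,M)+L(d+2,m-1,0),
\end{equation}
where $\alpha_0$ is known from (\ref{step}). So Lemma~\ref{l-first} provides $L(d+1,m,M)$.

Expand $L(d+1,m,M)$ along the states $(d+1,i)$. Let $Y_i$ be the late mass in state $(d+1,i)$, with $Y_m=M$, and let $b_i=C(d+1,i-1)$. Because $\varphi_{d+1}=0$, the cost is
\begin{equation}
\label{spine}
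\sum_{i=1}^m\Bigl(3\lambda\,b_i\,(Y_i-Y_{i-1})
+L\Bigl(d,\,i,\,Y_i-Y_{i-1}+\frac{b_i-Y_{i-1}}{i+R}\Bigr)\Bigr).
\end{equation}
The greedy choice is $Y_i=\min\{M,b_{i+1}\}$, and we claim that it is optimal. In any other feasible choice, no $Y_i$ is larger. Let $\Delta$ be the sum of the shortfalls. Because $b_{i+1}-b_i\ge1$, summation by parts shows that the first terms in (\ref{spine}) increase by at least $3\lambda\Delta$ in total. By Lemma~\ref{l-sort}, the second terms decrease by at most $3\lambda\Delta$. This proves the claim.

For the greedy choice, the terms of (\ref{spine}) are as follows.
\begin{itemize}
\item For $i<\bar m$, there is no early mass, and the term is $3\lambda b_iC(d,i)+L(d,i,C(d,i))$. All steps (\ref{step}) are forced here, with $x_1=C_1$ and $x_0=y=C_0$. So the sum $A$ of these terms depends neither on $x$ nor on~$R$.
\item For $i=\bar m$, the term is $3\lambda b_{\bar m}x+L(d,\bar m,x)$.
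\item For $i>\bar m$, the term is $L(d,i,(b_i-M)/(i+R))$. Replacing $M$ by zero changes the sum of these terms by at most $m\lambda C^*/R$, and turns it into $L(d+1,m,0)-L(d+1,\bar m,0)$.
\end{itemize}
By Lemma~\ref{l-sort} and (\ref{Rbig}), the number
\[
L(d+1,m,M)-L(d+1,m,0)+L(d+1,\bar m,0)-3\lambda\,b_{\bar m}\,x
\]
therefore differs from $A+Q(x)$ by less than $1/10$. By (\ref{root}) and Lemma~\ref{l-first}, we obtain it with error $1/10$ from the values of four games (\ref{statgame}). Doing this for $x$ and $x-1$, subtracting, and rounding gives $Q(x)-Q(x-1)$. This completes the reduction.
\end{proof}

\section{Conclusions}
\label{s-conclude}

If Maschler's question is read as asking for an efficient general method, then its answer is no. For stationary payoffs, such a method would solve every counting problem in \#P in polynomial time. For payoffs that vary over time it does not exist, and every exact method needs exponential time in the number of periods, just like the sequence form. The same lower bound on exact solution applies to any model of ``small'' games with lack of information that is general enough to contain these inspection games. None of this rules out explicit solutions for further special classes of payoffs.

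Several questions remain open. For stationary payoffs, computing the value to a given number of digits is \#P-hard and in polynomial space, and we do not know its exact complexity. Our proof for that case needs a growing number of violations. The constant $k$ in Theorem~\ref{t-main} comes from a universal machine and is large, so it would be of interest to find the smallest $k$ where the game becomes hard. Finally, we do not know whether a fixed additive accuracy can be achieved in polynomial time when $k$ is part of the input.

\end{document}
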